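\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title{Approximating Asymmetric TSP on embedded graphs\\ without thin forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Erickson and Sidiropoulos [SoCG 2014]: an $f(n)$-approximation for the asymmetric traveling salesman problem on $n$-vertex graphs yields an $O(f(g))$-approximation on graphs embedded in a surface of genus $g$, orientable or not. The original proof constructs a forest that is thin in every cut. We instead push at most one unit of flow around each face. A single induction shows that this concentrates a scaled Held-Karp solution on a forest with few components, at no extra cost.

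The resulting approximation factor is $f(g)+34$. For planar graphs it is $10$, which is below the best factor that we know of for that case.
\end{abstract}

\section{Introduction}

In the Asymmetric Traveling Salesman Problem (ATSP) we are given a strongly connected digraph $G=(V,A)$ with costs $c:A\to\mathbb{Q}_{\geq 0}$. A \emph{tour} is a closed walk through all the vertices, and we seek a cheapest tour. We denote its cost by $\OPT$.

Asadpour et al.~\cite{AGMOS} introduced the use of thin trees for ATSP and obtained an $O(\log n/\log\log n)$-approximation. Oveis Gharan and Saberi \cite{OS} found thin trees in embedded graphs, which gave the factors $22.5(1+1/n)$ for planar graphs and $O(\sqrt g\log g)$ for orientable genus $g$. Erickson and Sidiropoulos \cite{ES} then showed that on any surface the genus can take the place of the number of vertices: a factor $f(n)$ in general implies a factor $O(f(g))$ in genus $g$. We reprove their theorem in the following explicit form. As usual, $f\geq 1$ is nondecreasing.

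\begin{theorem}\label{thm:main}
Suppose that ATSP on $n$ vertices can be approximated within a factor $f(n)$ in polynomial time. Then ATSP on digraphs embedded in an orientable or non-orientable surface of genus $g\geq 1$ can be approximated within a factor $f(g)+34$ in polynomial time. For $g=0$ there is, unconditionally, a polynomial-time $10$-approximation.
\end{theorem}

The reduction is deterministic, and $g$ is part of the input.

Today the bound $O(f(g))$ also follows from the constant-factor approximation for general digraphs of Svensson, Tarnawski, and V\'egh \cite{STV}. Their constant was improved in \cite{TV,Vygen}, and most recently to about $12.26$ by Hajiaghayi and Yun \cite{HY}. Another route is a recently announced algorithmic proof of the strong thin tree conjecture \cite{OpenAI}. These are much deeper results, and we use none of them. Apart from elementary facts about embeddings, we rely only on linear programming and on the integrality of minimum-cost circulations.

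\subsection{A high-level description of the algorithm}

\paragraph{Previous work on embedded graphs.}
Let $x$ be an optimal solution of the Held-Karp LP. Erickson and Sidiropoulos repeatedly find a \emph{ribbon}, that is, a bundle of consecutive parallel edges, of large $x$-weight. They put its central edge into a forest $T$ and contract the ribbon, until $g$ vertices remain. (Ribbons are dual to the threads used in \cite{OS}.) Three arguments follow. First, they decompose each cut into cycles of the dual graph to show that $T$ is \emph{thin}, meaning that its number of edges in the cut is at most a constant times the weight of the cut. Second, since $T$ may be expensive, they repeat the construction $\Theta(n^2)$ times with rounded and decreasing weights, and keep the cheapest forest. Third, they use thinness to verify Hoffman's cut condition, so that $T$ lies in a cheap circulation. The algorithm for general graphs then joins the components, by an idea of Frieze, Galbiati, and Maffioli \cite{FGM}.

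\paragraph{Writing down the circulation.}
We keep the ribbon contractions and the final joining step, and replace the three arguments between them by one formula. Scale $x$ so that the ribbons have weight at least $4$. In the middle of a ribbon, take one unit of flow from arcs that point the same way, and move it onto just one of these arcs. This amounts to pushing at most one unit around each face inside the ribbon. If the arc is drawn in proportion to the flow taken from it, then the expected change is zero, so some choice is free. The two faces at the ends of the ribbon will be pushed by the recursion on the contracted graph. We reserve one unit of weight at each end to let these two pushes fade linearly to zero. Thus pushes never accumulate, and the bound of one unit per face survives the induction.

\paragraph{Other sources.}
Describing a circulation by potentials on faces is a standard tool for flows in planar and embedded graphs \cite{KNK,CEN}. Our induction resembles the way in which circular colorings are extended along long paths of degree-two vertices \cite{GGH}. Completing a set of arcs by a minimum-cost circulation comes from \cite{AGMOS}. The contribution of this paper is Lemma~\ref{lem:potential}.

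\subsection{Preliminaries}

Digraphs may have loops and parallel arcs. Embeddings and components ignore the directions of arcs. We write $\delta(U)$ for the set of arcs with exactly one end in $U$, and $w(B)=\sum_{a\in B}w(a)$. The indicator vector of $T\subseteq A$ is $\one_T$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false. A \emph{circulation} is a vector in $\mathbb{Q}^A$, possibly with negative entries, that conserves flow at every vertex.

We use the following standard facts on embeddings \cite{MT}. Without increasing the genus, we may assume that every face is an open disk. Each face is then bounded by a closed walk, and each of the two sides of an arc occurs once in these walks. A face whose walk has length one or two is a \emph{monogon} or a \emph{bigon}, respectively. If $F$ is the set of faces, Euler's formula gives
\[
|V|-|A|+|F|\geq 2-2g
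\]
on both kinds of surface. We may contract a non-loop arc, or delete the loop of a monogon together with that face. Either operation gives an embedding of the same kind in the same surface, and simply erases the arc from the walks of the remaining faces.

Fix a direction for the walk of each face. These directions are arbitrary and need not be compatible, which is why orientability plays no role. A \emph{potential} is a vector $h\in\mathbb{Q}^F$. Let $\partial h\in\mathbb{Q}^A$ be the result of sending $h(\phi)$ units of flow around the walk of every face $\phi$, where flow against the direction of an arc counts negatively. The map $\partial$ is linear, and $\partial h$ is a circulation because the walks are closed.

Throughout, we set $d=5$ if $g=0$, and $d=17$ otherwise.

\subsection{Organization}
Section~\ref{sec:LP} states the two optimization tools. Section~\ref{sec:ribbons} finds a heavy ribbon, Section~\ref{sec:potential} contains the induction, and Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main}.

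\section{The Held-Karp LP relaxation}\label{sec:LP}

We use the relaxation in the form
\[
\min\bigl\{\,c\cdot x \;:\; x\geq 0 \text{ is a circulation, and } x(\delta(U))\geq 2 \text{ for all } \emptyset\neq U\subsetneq V\,\bigr\}.
\]
The arc multiplicities of any tour are feasible, so the minimum is at most $\OPT$. The ellipsoid method, with minimum cuts for separation, finds an optimal solution in polynomial time \cite{GLS}.

The second tool is classical; see \cite[Chapter 12]{Schrijver}.

\begin{theorem}[Integrality of minimum-cost circulations]\label{thm:integrality}
Let $c\geq 0$ and $T\subseteq A$. If there is a circulation $y\geq\one_T$, then an integer circulation $z\geq\one_T$ with $c\cdot z\leq c\cdot y$ can be found in polynomial time.
\end{theorem}

\section{Heavy ribbons}\label{sec:ribbons}

A \emph{ribbon} between vertices $u\neq v$ is a sequence of distinct arcs $a_1,\ldots,a_r$, each joining $u$ and $v$ in either direction, such that $a_j$ and $a_{j+1}$ bound a bigon for every $1\leq j<r$. The next lemma is the counting argument of \cite{ES}, with our constants.

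\begin{lemma}\label{lem:ribbon}
Let $G$ have $n>\max\{g,1\}$ vertices, and be embedded without monogons in a surface of genus $g$. Let $w\geq 0$ satisfy $w(\delta(\{v\}))\geq 4d$ for every vertex $v$. Then we can find a ribbon of weight at least $4$ in polynomial time.
\end{lemma}

\begin{proof}
Ignore directions. While some bigon is bounded by two different edges, collapse it, fusing the two edges into one. This preserves the surface, the vertices, and the lengths of the other faces. Each non-loop edge of the resulting graph $H$ stands for a ribbon of $G$. It suffices to show that $H$ has a vertex of degree at most $d$, for then one of the ribbons at this vertex has weight at least $4$.

If $H$ still has a bigon, then this face is bounded by the two sides of one edge. It therefore closes up to the whole surface, so $H$ has only one edge and we are done. Otherwise all faces of $H$ have length at least $3$. If $H$ has $m$ edges, Euler's formula gives $n-m+2m/3\geq 2-2g$. So the average degree is
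\[
2m/n\leq 6+12(g-1)/n<d+1. \qedhere
\]
\end{proof}

\section{Computing a face potential}\label{sec:potential}

In the application of the following lemma, $\lambda(h)$ is the cost of $\partial h$. We allow any linear function so that the induction goes through.

\begin{lemma}[Concentrating the flow]\label{lem:potential}
Let $G=(V,A)$ be embedded in a surface of genus $g$, with face set $F$. Let $w\in\mathbb{Q}_{\geq 0}^A$ satisfy $w(\delta(U))\geq 4d$ for all $\emptyset\neq U\subsetneq V$, and let $\lambda:\mathbb{Q}^F\to\mathbb{Q}$ be linear. In polynomial time we can find a potential $h\in[-1,1]^F$ and a set $T\subseteq A$ such that $(V,T)$ has at most $\max\{g,1\}$ components, and
\[
w+\partial h\geq\one_T, \qquad \lambda(h)\leq 0 .
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $|V|\leq\max\{g,1\}$, take $h=0$ and $T=\emptyset$.

Otherwise we pass to a smaller graph $G'$ by the two operations from the preliminaries. Every cut of $G'$ is a cut of $G$, so the hypothesis on $w$ is inherited. The faces that disappear are bounded only by arcs that disappear. Hence, if $h$ extends a potential $h'$ of $G'$, then $\partial h=\partial h'$ on the arcs of $G'$. So we only need to check the faces and arcs that disappear.

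\medskip\noindent\textbf{Case 1: there is a monogon.}
Let $G'$ arise by deleting its loop $a$. Extend any potential $h'$ of $G'$ to a potential $Lh'$ of $G$ by giving the monogon the value of the face on the other side of $a$, with the sign that makes $\partial(Lh')(a)=0$. The map $L$ is linear. Apply induction to $G'$ and $\lambda\circ L$ to obtain $h'$ and $T'$, and return $h=Lh'$ and $T=T'$.

\medskip\noindent\textbf{Case 2: there is no monogon.}
Lemma~\ref{lem:ribbon} gives a ribbon $a_1,\ldots,a_r$ between some $u$ and $v$, with bigons $\phi_1,\ldots,\phi_{r-1}$ and weight $W\geq 4$. To obtain $G'$, contract $a_1$ and then delete $a_2,\ldots,a_r$ in this order. Each of these is the loop of a monogon when its turn comes, and the faces that disappear are $\phi_1,\ldots,\phi_{r-1}$.

\smallskip\noindent\emph{Dividing the weight.}
Put $W_j=w(a_1)+\cdots+w(a_j)$ for $0\leq j\leq r$. Write $w(a_j)=p_j+m_j+s_j$, where the three terms are the lengths of the parts of $[W_{j-1},W_j]$ that lie in $[0,1]$, $[1,W-1]$, and $[W-1,W]$. The $m_j$ sum to at least $2$. After possibly exchanging $u$ and $v$, the arcs directed from $u$ to $v$ contribute at least $1$ to this sum. So we can greedily choose numbers $0\leq q_j\leq m_j$ with sum $1$, such that $q_j=0$ unless $a_j$ is directed from $u$ to $v$. Let $P_j$, $Q_j$, $S_j$ be the sums of the first $j$ entries of $p$, $q$, $s$. Each of them rises from $0$ at $j=0$ to $1$ at $j=r$.

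\smallskip\noindent\emph{The flow along the ribbon.}
Reversing the walk of a face only changes the sign of its coordinate. We may thus assume that each $\phi_j$ runs from $u$ to $v$ along $a_j$, and returns along $a_{j+1}$. For a potential $h$ extending $h'$, write $h_j=h(\phi_j)$ for $0<j<r$. The ribbon has two outer sides, one on $a_1$ and one on $a_r$. Let $h_0$ be the flow sent from $v$ to $u$ along the first, and $h_r$ the flow sent from $u$ to $v$ along the second. These sides belong to surviving faces (possibly the same face), so $h_0$ and $h_r$ are coordinates of $h'$ up to fixed signs. For every $1\leq j\leq r$, the net flow of $\partial h$ from $u$ to $v$ along $a_j$ is then $h_j-h_{j-1}$.

\smallskip\noindent\emph{The extension.}
Given $h'$ and an index $i$ with $q_i>0$, define $h$ on the bigons by
\begin{equation}\label{eq:extension}
h_j \;=\; (1-P_j)\,h_0 \;+\; \bigl([i\leq j]-Q_j\bigr) \;+\; S_j\,h_r .
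\end{equation}
This equation also holds for $j=0$ and $j=r$. Suppose that all values of $h'$ lie in $[-1,1]$. Then so does each of the three terms. The first vanishes unless $W_j<1$, the second unless $1<W_j<W-1$, and the third unless $W_j>W-1$. Hence $|h_j|\leq 1$. Next,
\[
h_j-h_{j-1}=-p_jh_0+\bigl([i=j]-q_j\bigr)+s_jh_r,
\]
and the middle term vanishes unless $a_j$ is directed from $u$ to $v$. For either direction of $a_j$ we therefore have
\begin{equation}\label{eq:feasible}
w(a_j)+\partial h(a_j)\;\geq\; w(a_j)-p_j-s_j-q_j+[i=j]\;\geq\;[i=j].
\end{equation}

\smallskip\noindent\emph{Choosing $i$ and $h'$.}
The extension has the form $h=Lh'+\xi_i$. Here $\xi_i$ is the middle term of \eqref{eq:extension} on $\phi_1,\ldots,\phi_{r-1}$ and zero elsewhere, and $L$ is linear and independent of $i$. Since $\sum_i q_i[i\leq j]=Q_j$, we have $\sum_i q_i\xi_i=0$. So we can pick $i$ with $q_i>0$ and $\lambda(\xi_i)\leq 0$. Apply induction to $G'$ and $\lambda\circ L$ to obtain $h'$ and $T'$, and return
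\[
h=Lh'+\xi_i,\qquad T=T'\cup\{a_i\}.
\]
Then $\lambda(h)\leq 0$, and \eqref{eq:feasible} gives $w+\partial h\geq\one_T$ on the ribbon. As $a_i$ joins the two vertices that were identified, $T$ has as many components in $G$ as $T'$ has in $G'$.

\medskip\noindent\textbf{Running time.}
The recursion is a chain of at most $|A|$ calls, and it never changes the weight of an arc. If $D$ is a common denominator of $w$, then all entries of every $L$ and $\xi_i$ are multiples of $1/D$ in $[-1,1]$. So the numbers in $\lambda$ and $h$ keep polynomial length.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be an optimal solution of the Held-Karp LP. Apply Lemma~\ref{lem:potential} with $w=2d\,x$ and $\lambda(h)=c\cdot\partial h$. Then $y=w+\partial h$ is a circulation with $y\geq\one_T$ and
\[
c\cdot y\;\leq\; c\cdot w\;\leq\; 2d\cdot\OPT .
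\]
Theorem~\ref{thm:integrality} gives an integer circulation $z\geq\one_T$ of no greater cost. It is a sum of directed cycles. Keep at most $|T|$ of these cycles that together cover $T$.

If $(V,T)$ is connected, then these cycles, with arcs counted with multiplicity, form a connected Eulerian multigraph on $V$. Its Euler tour costs at most $2d\cdot\OPT$. This always happens for $g=0$, where $2d=10$.

Otherwise, let $X$ consist of one vertex from each component of $(V,T)$, so that $|X|\leq g$. Consider the complete digraph on $X$ whose costs are the distances in $G$. Shortcutting an optimal tour of $G$ shows that its optimum is at most $\OPT$. Run the assumed algorithm on this instance, and expand each arc of the result into a shortest path. We get a closed walk in $G$ that visits $X$ and costs at most $f(g)\cdot\OPT$. Together with the cycles, it forms a connected Eulerian multigraph on $V$, whose Euler tour costs at most $(f(g)+34)\cdot\OPT$.
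\end{proof}

The planar bound holds relative to $c\cdot x$, so the Held-Karp LP has integrality gap at most $10$ on planar digraphs. As in \cite{ES}, one may also solve the instance on $X$ exactly by dynamic programming. This gives a $35$-approximation for embedded digraphs in time $2^{g}$ times a polynomial.

\end{document}
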